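\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\s}{\sigma}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{On quasipositive cables and their companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link is \emph{quasipositive} if it is the closure of a product of conjugates of the standard generators of a braid group, or equivalently if it is cut out of $S^3$ by a complex curve. Rudolph showed that the non-negative cables of a quasipositive knot are quasipositive, and Hedden asked when a cable can be cut out by a complex curve. We show that quasipositivity does not descend from a cable to its companion. Theorem~\ref{main} provides a knot $K$, not even concordant to a quasipositive knot, whose $(p,q)$ cable is quasipositive for all $p\ge2$ and $q\ge55p$. As corollaries, there is a non-quasipositive braid all of whose parallels are quasipositive, and every braid pattern on two or more strands turns some non-quasipositive knot into a quasipositive link.
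\end{abstract}

\subjclass[2020]{Primary 57K10; Secondary 20F36, 32Q55}
\keywords{Quasipositive links, braids, cabling, complex curves, commutators}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $K\subset S^3$ be an oriented knot, and identify a tubular neighborhood of $K$ with $S^1\times D^2$ by means of the Seifert framing. A braid $\beta$ in the $p$--strand braid group $B_p$ closes up in this solid torus to a link $\beta(K)$, the \emph{satellite} with \emph{pattern} $\beta$ and \emph{companion} $K$. Put $\delta_p=\s_1\s_2\cdots\s_{p-1}$. The pattern $\delta_p^{\,q}$ gives the \emph{$(p,q)$ cable} $K_{p,q}$, which winds $p$ times in the direction of the longitude and $q$ times in the direction of the meridian. (We do not require $p$ and $q$ to be co-prime, so a cable may have several components.)

A \emph{band} is a conjugate of $\s_1$. A braid is \emph{quasipositive} if it is a product of bands, and a link is quasipositive if it is the closure of such a braid. By theorems of Rudolph \cite{R1} and Boileau--Orevkov \cite{BO}, these are exactly the links in which complex curves in $\C^2$ meet the unit sphere transversally. A quasipositive knot satisfies
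\begin{equation}
\label{eq:taug4}
\tau(K)=g_4(K),
\end{equation}
where $\tau$ is the concordance invariant of \cite{OS} and $g_4$ is the smooth slice genus \cite{Pl}.

If $K$ is quasipositive then so is $K_{p,0}$ \cite[Proposition 2.11]{R6}, and hence so is $K_{p,q}$ for all $q\ge0$. In the opposite direction, Hedden \cite[Section 1.1.2]{H2} asked when a cable knot can be cut out by a complex curve, and gave an obstruction in terms of $\tau$. He found a complete answer when $K$ is fibered and the curve is required to be isotopic to a Seifert surface: $K_{p,q}$ bounds such a curve if and only if $K$ does and $q>0$ \cite[Corollary 1.4]{H1}. For general curves this leaves a basic question. \emph{If a cable of $K$ is quasipositive, must $K$ be quasipositive?} Our main theorem says that it need not be, even up to concordance.

\begin{thm}
\label{main}
For every integer $d\ge1$ there is a knot $K$ with the following properties.
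\begin{itemize}
\item[\rm(i)] $g_4(K)\ge\tau(K)+d$. In particular, $K$ is not smoothly concordant to any quasipositive knot.
\item[\rm(ii)] The cable $K_{p,q}$ is quasipositive for all $p\ge2$ and all $q\ge(12d+43)p$.
\end{itemize}
\end{thm}

Other kinds of positivity do descend. Besides Hedden's theorem, there is Ito's theorem that satellite links which close positive braids with a full twist are braided satellites of links of the same kind \cite{It}. For patterns of winding number zero the companion is unconstrained, since every knot is the core of a quasipositive annulus \cite{R4}. It is the non-zero winding number that makes Theorem~\ref{main} unexpected.

The theorem has a purely algebraic form. Write $\kappa^{(p)}$ for the \emph{$p$--parallel} of a braid $\kappa$, obtained by replacing each strand with $p$ strands that are parallel in the braid diagram.

\begin{cor}
\label{cor:braid}
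There is a braid $\kappa$ which is not quasipositive, but whose parallel $\kappa^{(p)}$ is quasipositive for every $p\ge2$.
\end{cor}

The knot in Theorem~\ref{main} is a negative $2$--cable of a quasipositive knot $J$ with large positive signatures. The proof builds a surface for $K_{p,q}$ as a branched covering of the curve bounded by $J$, using each handle of that curve to absorb one commutator of the pattern. We claim no novelty for this principle. Curves lying near a given curve are studied as branched coverings by J\"oricke \cite{J}, and commutators enter the monodromy of Lefschetz fibrations over bordered surfaces in the same way \cite{BV}. Nor is the source of our obstruction new: the signatures of a satellite do not grow with the winding number, while $\tau$ does (compare \cite{FMP}). The new point is a count. After cabling, the negative crossings of the pattern can be absorbed at a cost of asymptotically at most $3/4$ of a handle each, uniformly in $p$. Before cabling, the signature obstructs as soon as there is more than one negative crossing per handle.

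Theorem~\ref{main} can be applied to all braid patterns, including negative ones. For this we need the following descent theorem.

\begin{thm}[See \cite{Or}]
\label{thm:orevkov}
A connected sum of two links is quasipositive if and only if both summands are quasipositive.
\end{thm}

Theorems~\ref{main} and~\ref{thm:orevkov} together yield the next statement, in which the restriction $p\ge2$ is clearly necessary.

\begin{cor}
\label{cor:pattern}
For every $p\ge2$ and every $\beta\in B_p$ there is a non-quasipositive knot $K'$ such that $\beta(K')$ is quasipositive. In particular, for every $p\ge2$ and every integer $q$, some non-quasipositive knot has a quasipositive $(p,q)$ cable.
\end{cor}

The paper is organized as follows. Section~\ref{sec:machinery} sets up the braided surfaces we need and constructs the companion knots. Section~\ref{sec:two} treats $2$--cables, where a short identity in $B_4$ suffices and the examples are small. The general case requires a substitute for that identity. In Section~\ref{sec:five} we factor the full twist on $2p$ strands into five pieces, each bounded by a pair of full twists on $p$ strands. In Section~\ref{sec:commutators} we convert this factorization into a bound on commutator length, and prove Theorem~\ref{main} and Corollary~\ref{cor:braid}. Section~\ref{sec:patterns} proves Corollary~\ref{cor:pattern}.

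\section{The braided surface machinery for satellites}
\label{sec:machinery}

Let $D\subset\C$ be the closed unit disc. We regard $S^3$ as $\partial(D\times D)$, with coordinates $(z,w)$, and closed braids as lying in $\partial D\times\Int D$. Two closed braids are isotopic through closed braids exactly when the braids are conjugate. For this and other standard facts about braids see \cite{Bi}.

We write $e(\beta)$ for the exponent sum of $\beta$, and $\Delta_N^2=\delta_N^N$ for the full twist, which is central in $B_N$. The braid $\alpha\otimes\beta$ consists of $\alpha$ and $\beta$ side by side. If $\alpha\in B_s$ and $\beta\in B_t$, then
\[
\alpha\,\#\,\beta=(\alpha\otimes1_{t-1})(1_{s-1}\otimes\beta)\in B_{s+t-1}
\]
closes to a connected sum of the closures of $\alpha$ and $\beta$.

Let $\cQ_N\subset B_N$ be the monoid of quasipositive braids, and write $\alpha\le\beta$ if $\alpha^{-1}\beta\in\cQ_N$. Since $\cQ_N$ is invariant under conjugation, this order is invariant under multiplication on both sides. Thus inequalities may be multiplied together and raised to positive powers. For $g\ge0$ put
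\[
\cC_N(g)=\{\,[a_1,b_1]\cdots[a_g,b_g]\,c \ \mid\ a_i,b_i\in B_N,\ c\in\cQ_N\,\}.
\]
Conjugates and inverses of commutators are commutators. So $\cC_N(g)$ is invariant under conjugation, and $\cC_N(g)\,\cC_N(h)\subset\cC_N(g+h)$. Moreover, if $\alpha\in\cC_N(g)$ and $\alpha\le\beta$, then $\beta\in\cC_N(g)$.

\subsection{Satellites of a closed braid}

Let $\gamma\in B_s$ close to a knot $J$. Take a thin tubular neighborhood of this closed braid whose meridian discs lie in the fibers $\{z\}\times D$, and give it the Seifert framing. Placing the closure of $\beta\in B_p$ in this neighborhood gives a closed $sp$--braid of link type $\beta(J)$. We denote its conjugacy class by $\gamma\{\beta\}$.

\begin{lemma}
\label{lem:satellite}
Let $\gamma$ close to a knot and let $\beta,\beta'\in B_p$.
\begin{itemize}
\item[\rm(a)] The class $\gamma\{\beta\}$ is represented by $\gamma^{(p)}\bigl(\Delta_p^{-2e(\gamma)}\beta\otimes1\bigr)$. The class $\gamma\{\delta_p^{\,q}\}$ is also represented by any braid obtained from $\gamma^{(p)}$ by inserting powers of $\delta_p$ anywhere in its bundles of parallel strands, provided that the exponents add up to $q-p\,e(\gamma)$.
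\item[\rm(b)] If $\gamma\{\beta\}$ is quasipositive and $\beta\le\beta'$, then $\gamma\{\beta'\}$ is quasipositive.
\item[\rm(c)] If $\alpha$ closes to a knot, then $(\gamma\{\alpha\})\{\beta\}=\gamma\{\alpha\{\beta\}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The diagram framing of the closure of $\gamma$ exceeds the Seifert framing by $e(\gamma)$. Since the closure is a knot, the bundles of $\gamma^{(p)}$ close up to a single tube, along which inserted braids can be slid. This gives (a), and (b) follows from (a).

For (c), an embedding of the standard solid torus which respects the Seifert framing preserves the linking numbers of curves inside it. Hence it takes the Seifert framing of the closure of $\alpha$ to that of $\alpha(J)$, and the two nested constructions agree.
\end{proof}

Let $X=\s_1^{(p)}\in B_{2p}$ be the positive crossing of two bundles of $p$ strands. It satisfies $X(\alpha\otimes\beta)=(\beta\otimes\alpha)X$ for $\alpha,\beta\in B_p$. Applying Lemma~\ref{lem:satellite}(a) to $\s_1^r\in B_2$ with $r$ odd, we find that
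\begin{equation}
\label{eq:twocable}
X^r(\delta_p^{\,i}\otimes\delta_p^{\,j})\quad\text{represents}\quad\s_1^r\{\delta_p^{\,q}\},\qquad q=i+j+pr.
\end{equation}

\subsection{Branched coverings of a braided surface}

The first lemma is the usual construction of a braided surface \cite{R2}, carried out over a base of any genus.

\begin{lemma}
\label{lem:multisection}
Let $S$ be a compact connected oriented surface of genus $g$ with one boundary component. Let $\beta=[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_k\in B_N$, where the $c_i$ are bands. Fix distinct points $x_1,\dots,x_k\in\Int S$, an orientation-preserving local coordinate $t_i\in\C$ centered at each $x_i$, and a finite set $P\subset\Int S$ disjoint from the $x_i$. Then there is a smooth compact surface $\Sigma\subset S\times\Int D$ such that:
\begin{itemize}
\item[\rm(i)] $\Sigma\to S$ is an $N$--fold covering away from the $x_i$, and $\partial\Sigma\subset\partial S\times D$ is the closed braid $\beta$;
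\item[\rm(ii)] near $x_i$, $\Sigma$ is the union of $\{u^2=t_i\}$ and $N-2$ constant sections, where $u$ is the coordinate on $D$;
\item[\rm(iii)] near each point of $P$, $\Sigma$ is a union of $N$ constant sections.
\end{itemize}
\end{lemma}

\begin{proof}
Remove small discs about the $x_i$ to obtain a surface $S^\circ$. Its fundamental group is free. It has a basis in which $\partial S$ is a product of $g$ commutators followed by positive loops about the $k$ holes. Send this basis to the $a_i$, $b_i$ and $c_i$. As $S^\circ$ is homotopy equivalent to a graph, this homomorphism is induced by a map from $S^\circ$ to the space of $N$--point subsets of $\Int D$.

Along the boundary of the $i$th hole, this map and the model in (ii) both represent the conjugacy class of $\s_1$. So after a homotopy the map is smooth, agrees with the model near each hole, and is constant near $P$. Extend it over the holes by the model, and let $\Sigma$ be its graph.
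\end{proof}

We also use the converse for $S=D$ \cite{R1,R2}. Suppose that a compact surface in $D\times\Int D$ is a branched covering of $D$. Suppose also that near each ramification point it is a non-singular complex curve with a simple vertical tangency, lying over $\Int D$. Then its boundary is a quasipositive closed braid. Indeed, the monodromy about each critical value is a product of commuting bands, and the boundary braid is a product of conjugates of these monodromies.

\begin{prop}
\label{prop:absorb}
Let $\gamma\in\cQ_s$ close to a knot, and define $g$ by $e(\gamma)=s-1+2g$. If $\beta\in\cC_N(g)$, then $\gamma\{\beta\}$ is quasipositive.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:multisection} to $\gamma$, with $S=D$, with translates of $z$ as local coordinates, and with $P$ a single point. We obtain a surface $F\subset D\times\Int D$, oriented by its projection to $D$, whose boundary is the closure of $\gamma$. It has $e(\gamma)$ ramification points, near each of which it has the form $z=z_j+w^2$. It also contains a small horizontal disc $U$. Every component of $F$ meets the boundary, so $F$ is connected. Since $\chi(F)=s-e(\gamma)=1-2g$, its genus is $g$.

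Choose a plane field $E$ along $F$, complementary to $TF$. We take $E=\C\times0$ near the ramification points, and $E=0\times\C$ outside slightly larger neighborhoods of them which miss $U$ and $\partial F$. This is possible because the complements to a plane form an affine space. Orient $E$ as the normal bundle of $F$. Since $F$ is connected and has non-empty boundary, a trivialization of $E$ over finitely many disjoint discs extends over $F$. So there is an oriented trivialization $\theta_x\colon\C\to E_x$ with
\[
\theta_x(u)=(u,0)\ \text{ near the ramification points},\qquad\theta_x(u)=(0,u)\ \text{ on }U.
\]
For small $\epsilon>0$, the map
\[
\Phi_\epsilon\colon F\times D\to D\times\Int D,\qquad\Phi_\epsilon(x,u)=x+\epsilon\,\theta_x(u),
\]
is an embedding, and near $\partial F$ it preserves the coordinate $z$. The longitude $\Phi_\epsilon(\partial F\times\{1\})$ bounds the surface $\Phi_\epsilon(F\times\{1\})$, which is disjoint from $F$. So it has linking number zero with $\partial F$, and $\Phi_\epsilon$ induces the Seifert framing.

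Now apply Lemma~\ref{lem:multisection} to $\beta$, with $S=F$. Take the points $x_i$ in the interior of $U$, with $t_i=z-z(x_i)$, and let $P$ be the set of ramification points of $F$. Let $\Sigma\subset F\times\Int D$ be the resulting surface. The boundary of $\Phi_\epsilon(\Sigma)$ is the closed braid $\gamma\{\beta\}$. We examine the projection of $\Phi_\epsilon(\Sigma)$ to $D$ in three regions.
\begin{itemize}
\item Near a point of $P$, the surface $\Sigma$ consists of constant sections $u=u_l$. Their images are the complex curves $z=z_j+w^2+\epsilon u_l$, each with one simple vertical tangency.
\item Near $x_i$, the image of $\Sigma$ consists of horizontal discs and the complex curve $(w-w(x_i))^2=\epsilon^2(z-z(x_i))$, which has one simple vertical tangency.
\item The rest of $\Sigma$ is compact, and on it the composite $\Sigma\to F\to D$ is an orientation-preserving local diffeomorphism. The map $z\circ\Phi_\epsilon$ converges to this composite in $C^1$ as $\epsilon\to0$. So for small $\epsilon$ it is an orientation-preserving local diffeomorphism too.
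\end{itemize}
Thus $\Phi_\epsilon(\Sigma)$ is a branched covering of $D$ of the kind described before the proposition, and its boundary is quasipositive.
\end{proof}

\subsection{The companion knots}

If $V$ is a Seifert matrix of $K$ and $|\omega|=1$, let $\sig_\omega(K)$ be the signature of $(1-\omega)V+(1-\bar\omega)V^T$. An annulus whose core has self-linking $f$ has Seifert matrix $(f)$, so the positive Hopf band has matrix $(-1)$. We use the following published results.
\begin{enumerate}
\item If $\ell$ is an odd prime and $\omega=\exp(\pi i(\ell-1)/\ell)$, then $|\sig_\omega(K)|\le2g_4(K)$ \cite{Tr}.
\item For odd $q$, $\sig_\omega(J_{2,q})=\sig_{\omega^2}(J)+\sig_\omega(T_{2,q})$ \cite{Li}.
\item If $\gamma\in\cQ_s$ closes to a knot $J$, then $\tau(J)=g_4(J)=(e(\gamma)-s+1)/2$ \cite{R3,Pl}.
\item If $J$ is non-trivial and $\tau(J)$ equals its Seifert genus, then $\tau(J_{2,2k+1})=2\tau(J)+k$ for every integer $k$ \cite[Theorem 1.2]{H2}.
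\item An annulus with core $C$ and self-linking $f$ is a quasipositive surface if $f$ is at most the maximal Thurston--Bennequin number of $C$ \cite{R4}. A plumbing of quasipositive surfaces is quasipositive \cite{R5}. By definition, a quasipositive surface $S$ is made of $s$ discs and some positive bands, and its boundary is the closure of a quasipositive $s$--braid of exponent sum $s-\chi(S)$.
\end{enumerate}

\begin{prop}
\label{prop:companion}
Let $g\ge1$ and $n\ge2$. There is a braid $\gamma\in\cQ_s$, with $s>g$ and $e(\gamma)=s-1+2g$, which closes to a knot $J$ such that $K=J_{2,1-2n}$ satisfies
\[
\tau(K)=2g-n,\qquad g_4(K)\ge g+n-1.
\]
\end{prop}

\begin{proof}
Put $m=2n-1$, choose a prime $\ell\ge m$, and let $\omega$ be as in (1). The torus knot $T_{2,2\ell+1}$ has maximal Thurston--Bennequin number $2\ell-1\ge\ell$. Plumb together two annuli with this core and self-linking $\ell$. By (5) we get a quasipositive surface of genus one, with Seifert matrix $\left(\begin{smallmatrix}\ell&1\\0&\ell\end{smallmatrix}\right)$. Its boundary $J_1$ closes a quasipositive braid with $s_1\ge2$ strands and exponent sum $s_1+1$.

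Let $\gamma$ be the connected sum of $g$ copies of this braid. It has $s=g(s_1-1)+1>g$ strands and exponent sum $s-1+2g$. Its closure $J$ has a Seifert surface of genus $g$, and $\tau(J)=g_4(J)=g$ by (3). So $J$ has Seifert genus $g$, and (4) gives $\tau(K)=2g-n$.

Let $c=|1-\omega^2|=2\sin(\pi/\ell)$. The Hermitian matrix of $J_1$ at $\omega^2$ has diagonal entries $\ell c^2$ and off-diagonal entries of modulus $c$. Since $\ell c>1$, it is positive definite. Hence $\sig_{\omega^2}(J)=2g$.

Let $c'=|1-\omega|=2\cos(\pi/2\ell)$. The knot $T_{2,-m}$ bounds a linear plumbing of $m-1$ negative Hopf bands. Its Hermitian matrix at $\omega$ is tridiagonal, with diagonal entries $c'^2$ and adjacent entries of modulus $c'$. The eigenvalues are $c'^2+2c'\cos(j\pi/m)$ for $1\le j\le m-1$. They are positive, since $c'>2\cos(\pi/m)$. Hence $\sig_\omega(T_{2,-m})=m-1$.

By (2), $\sig_\omega(K)=2g+2n-2$, and (1) gives the bound on $g_4(K)$.
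\end{proof}

Both $\tau$ and $g_4$ are concordance invariants. So by \eqref{eq:taug4}, this knot $K$ is not concordant to a quasipositive knot when $2n-1>g$.

\section{Proof of Theorem \ref{main} in the case of a 2--cable}
\label{sec:two}

In this section we ask only for quasipositive $2$--cables. The argument is then very short, and it gives smaller knots than the general one. It is not needed in the later sections.

Here $X=\s_2\s_1\s_3\s_2\in B_4$. Put $\rho=\s_1\s_3$, which commutes with $X$.

\begin{lemma}
\label{lem:B4}
The braid $X^{-1}\rho^2$ is a single commutator in $B_4$.
\end{lemma}

\begin{proof}
We have $\s_1X^{-1}=X^{-1}\s_3$ and $X^{-1}=\s_2^{-1}\rho^{-1}\s_2^{-1}$. Therefore
\[
X^{-1}\rho^2=\s_1X^{-1}\s_1\rho=(\s_1\s_2^{-1})\cdot\rho^{-1}(\s_2^{-1}\s_1)\rho .
\]
The second factor is conjugate to the first factor $v=\s_1\s_2^{-1}$. Conjugation by $\s_1\s_2\s_1$ exchanges $\s_1$ and $\s_2$, so $v$ is conjugate to $v^{-1}$. Thus $X^{-1}\rho^2$ is the product of $v$ and a conjugate of $v^{-1}$.
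\end{proof}

Let $n\ge2$ and $m=2n-1$. By a theorem of Culler \cite{Cu}, the $m$th power of a commutator is a product of $n$ commutators. Hence
\[
X^{-m}(\s_1^{2m}\otimes\s_1^{2m})=(X^{-1}\rho^2)^m\in\cC_4(n).
\]
By \eqref{eq:twocable}, this braid represents $\s_1^{-m}\{\s_1^{2m}\}$.

Take $\gamma$, $J$ and $K=J_{2,-m}$ from Proposition~\ref{prop:companion}, with $g=n$. By Lemma~\ref{lem:satellite}(c) and Proposition~\ref{prop:absorb}, the cable $K_{2,2m}$ is quasipositive. By Lemma~\ref{lem:satellite}(b), so is $K_{2,q}$ for every $q\ge2m$. On the other hand, $\tau(K)=n$ and $g_4(K)\ge2n-1$. Taking $n=d+1$ gives Theorem~\ref{main} with (ii) restricted to $p=2$.

The smallest case is $n=2$. Here $J$ has genus two, the knot $K=J_{2,-3}$ has $\tau(K)=2$ and $g_4(K)\ge3$, and $K_{2,7}$ is a quasipositive knot.

\begin{rem}
\label{rem:difficulty}
Any braid of non-negative exponent sum lies in $\cC_N(g)$ for some $g$. So it is easy to make a cable of $J_{2,-m}$ quasipositive by giving $J$ enough genus. The difficulty is that the obstruction of Proposition~\ref{prop:companion} disappears once $g\ge m$. We must therefore absorb $m$ negative crossings with \emph{fewer} than $m$ commutators. For even $p$ one can take the $(p/2)$--parallel of the identity in Lemma~\ref{lem:B4}. For odd $p$ the two bundles cannot be cut in half, and that identity is not available. The next two sections replace it with a less efficient argument which does not depend on the parity of $p$.
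\end{rem}

\section{Replacing the full twist with five smaller twists}
\label{sec:five}

Fix $p\ge2$. Let $Z=\Delta_p^2\otimes\Delta_p^2\in B_{2p}$ be the product of the full twists on the two bundles. It commutes with $X$, and
\begin{equation}
\label{eq:fulltwist}
\Delta_{2p}^2=X^2Z.
\end{equation}

\begin{prop}
\label{prop:five}
There is a factorization $\Delta_{2p}^2=L_1L_2L_3L_4L_5$ in $B_{2p}$, and there are conjugates $Z_1,\dots,Z_5$ of $Z$, such that $L_i\le Z_i$ for each $i$.
\end{prop}

\begin{proof}
We use weighted parallels. Given a braid with a non-negative integer weight on each strand, replace each strand by that number of parallel strands. For fixed weights this operation is a homomorphism on pure braids.

Let $W(x,y)\in B_{x+y}$ be the parallel of $\s_1^2\in B_2$ with weights $(x,y)$. Then $\Delta_{x+y}^2=W(x,y)(\Delta_x^2\otimes\Delta_y^2)$. If $x+y\le p$, then $\Delta_p^2$ is the product of $\Delta^2_{x+y}\otimes1$ and a positive braid. So
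\begin{equation}
\label{eq:W}
W(x,y)\otimes1\le\Delta_p^2\quad\text{in }B_p,\qquad\text{whenever }x+y\le p.
\end{equation}

Let $A_{ij}=(\s_{j-1}\cdots\s_{i+1})\s_i^2(\s_{j-1}\cdots\s_{i+1})^{-1}$ be the standard pure braid generators. A weighted parallel of $A_{ij}$ is conjugate to $W(x,y)\otimes1$, where $x$ and $y$ are the weights of strands $i$ and $j$. In $B_4$ we have $\Delta_4^2=A_{12}A_{13}A_{23}A_{14}A_{24}A_{34}$. This element is central, so we may permute the factors cyclically:
\[
\Delta_4^2=(A_{34}A_{12})\cdot A_{13}\cdot(A_{23}A_{14})\cdot A_{24}.
\]
Put $a=\lceil p/2\rceil$ and $b=\lfloor p/2\rfloor\ge1$. Give the four strands the weights $(a,b,a,b)$, and denote the resulting parallel by a bar. Let $T=\Delta_a^2\otimes\Delta_b^2\otimes\Delta_a^2\otimes\Delta_b^2$. Then
\[
\Delta_{2p}^2=\bigl(T\,\overline{A_{34}A_{12}}\bigr)\cdot\overline{A_{13}}\cdot\overline{A_{23}A_{14}}\cdot\overline{A_{24}}.
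\]
We consider the four factors in turn.

The first factor equals $Z$, because $a+b=p$. Call it $L_1$.

The second factor is conjugate to $W(a,a)\otimes1$. Split the second bundle of $W(a,a)$ into bundles of $b$ and $a-b$ strands. This exhibits $W(a,a)$ as the parallel, with weights $(a,b,a-b)$, of the $3$--braid
\[
\s_1\s_2^2\s_1=A_{12}A_{13}.
\]
So the second factor is a product $L_2L_3$, where $L_2$ is conjugate to $W(a,b)\otimes1$ and $L_3$ is conjugate to $W(a,a-b)\otimes1$. Since $a-b\le1\le b$, inequality \eqref{eq:W} applies to both. As $\Delta_p^2\otimes1\le Z$, each of $L_2$ and $L_3$ is bounded above by a conjugate of $Z$.

For the third factor $L_4$, note that
\[
A_{23}A_{14}=(\s_3\s_2)\,\s_1^2\s_3^2\,(\s_3\s_2)^{-1}.
\]
The braid $\s_3\s_2$ rearranges the weights to $(a,b,b,a)$. So $L_4$ is conjugate to $W(a,b)\otimes W(b,a)$, which is at most $Z$ by \eqref{eq:W}.

The last factor $L_5$ is conjugate to $W(b,b)\otimes1$. Since $2b\le p$, this too is at most $Z$.
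\end{proof}

\section{Replacing negative crossings with commutators}
\label{sec:commutators}

We now raise the factorization of Proposition~\ref{prop:five} to a high power. The goal of this section is the following bound, in which the number of commutators does not depend on $p$.

\begin{prop}
\label{prop:goal}
Let $p\ge2$, let $n\ge1$ be odd, and put $g=(3n+5)/2$. Then
\[
\s_1^{1-2n}\{\delta_p^{(6n+1)p}\}\subset\cC_{2p}(g).
\]
\end{prop}

\subsection{Powers of a central product}

The next lemma is an instance of the covering space method of Culler \cite{Cu} and Bavard \cite{Ba}.

\begin{lemma}
\label{lem:cover}
Let $G$ be a group and let $L_1,\dots,L_5\in G$ have central product $\zeta=L_1\cdots L_5$. For odd $n\ge1$ there are conjugates $M_i$ of $L_i^n$ such that $\zeta^{-n}M_1\cdots M_5$ is a product of $3(n-1)/2$ commutators.
\end{lemma}

\begin{proof}
Let $S$ be a sphere with five holes, so that $\pi_1(S)=\langle y_1,\dots,y_5\mid y_1\cdots y_5\rangle$, where the $y_i$ are the boundary loops. Define $\varphi\colon\pi_1(S)\to G$ by $\varphi(y_i)=L_i$ for $i\le4$ and $\varphi(y_5)=L_5\zeta^{-1}$.

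Let $\widetilde S\to S$ be the cyclic covering given by sending $y_1,\dots,y_4$ to $1$ and $y_5$ to $-4$ in $\Z/n$. Since $n$ is odd, each $y_i$ is sent to a generator. So $\widetilde S$ is connected and has five boundary components. As $\chi(\widetilde S)=-3n$, its genus is $h=3(n-1)/2$. In $\pi_1(\widetilde S)\subset\pi_1(S)$ there is therefore a relation
\[
\widetilde y_1\cdots\widetilde y_5=[u_1,v_1]\cdots[u_h,v_h],
\]
in which $\widetilde y_i$ is conjugate in $\pi_1(S)$ to $y_i^n$. Apply $\varphi$ and use the centrality of $\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:goal}]
Put $h=3(n-1)/2$, so that $g=h+4$. Apply Lemma~\ref{lem:cover} to the factorization of Proposition~\ref{prop:five}, with $\zeta=\Delta_{2p}^2$. Since $L_i\le Z_i$, each $M_i$ is bounded above by a conjugate $k_iZ^nk_i^{-1}$ of $Z^n$. Hence
\[
\zeta^{-n}\,(k_1Z^nk_1^{-1})\cdots(k_5Z^nk_5^{-1})\in\cC_{2p}(h).
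\]
After conjugating we may assume that $k_1=1$. Each of the other four factors differs from $Z^n$ by one commutator. It follows that $\zeta^{-n}Z^{5n}\in\cC_{2p}(h+4)$.

By \eqref{eq:fulltwist} this braid equals $X^{-2n}Z^{4n}$. Since $X$ is a positive braid, we conclude that
\[
X^{1-2n}Z^{4n}=X^{1-2n}\bigl(\delta_p^{4np}\otimes\delta_p^{4np}\bigr)\in\cC_{2p}(g).
\]
By \eqref{eq:twocable}, this braid represents $\s_1^{1-2n}\{\delta_p^{\,q}\}$ with $q=8np+(1-2n)p=(6n+1)p$.
\end{proof}

\subsection{The knot and its braid}

Given $d\ge1$, put
\[
n=2d+7,\qquad g=(3n+5)/2=3d+13.
\]
Take $\gamma$, $J$ and $K=J_{2,1-2n}$ from Proposition~\ref{prop:companion}, and let $\kappa$ be a braid in the class $\gamma\{\s_1^{1-2n}\}$. The closure of $\kappa$ is $K$, and none of these choices involves $p$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop:companion}, $\tau(K)=4d+19$ and $g_4(K)\ge5d+19$. Together with \eqref{eq:taug4}, this proves (i).

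For any $p\ge2$, Lemma~\ref{lem:satellite}(c) gives
\[
\kappa\{\delta_p^{(6n+1)p}\}=\gamma\bigl\{\s_1^{1-2n}\{\delta_p^{(6n+1)p}\}\bigr\}.
\]
This class is quasipositive by Propositions~\ref{prop:goal} and~\ref{prop:absorb}. By Lemma~\ref{lem:satellite}(b),
\begin{equation}
\label{eq:kappa}
\kappa\{\delta_p^{\,q}\}\ \text{ is quasipositive for all }p\ge2\text{ and }q\ge(6n+1)p.
\end{equation}
Since $6n+1=12d+43$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:braid}]
The braid $\kappa$ is not quasipositive, because its closure is not. By Lemma~\ref{lem:satellite}(a), $e(\kappa)=2e(\gamma)+1-2n$. Since $e(\gamma)=s-1+2g\ge3g$, we get
\[
e(\kappa)\ge6g+1-2n=7n+16>6n+1.
\]
By Lemma~\ref{lem:satellite}(a) again, $\kappa^{(p)}$ represents $\kappa\{\delta_p^{\,p\,e(\kappa)}\}$. So it is quasipositive by \eqref{eq:kappa}.
\end{proof}

\section{Replacing positive cables with arbitrary patterns}
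\label{sec:patterns}

It remains to remove the requirement that the pattern be highly twisted. We do this by adding to $K$ a summand which can take up the negative twisting.

\begin{lemma}
\label{lem:negative}
For all $p\ge2$ and $q\in\Z$ there is a braid $\lambda$, closing to a knot, such that $\lambda\{\delta_p^{\,q}\}$ is quasipositive.
\end{lemma}

\begin{proof}
Choose an odd $r>0$ with $pr+(p-1)q\ge0$. By \eqref{eq:twocable}, the class $\s_1^r\{\delta_p^{\,q}\}$ is represented by $\alpha=X^r(\delta_p^{\,q-pr}\otimes1)$, and
\[
e(\alpha)=p^2r+(p-1)(q-pr)=pr+(p-1)q\ge0.
\]
The commutator subgroup of $B_{2p}$ is the kernel of $e$, so it contains $\alpha\,\s_1^{-e(\alpha)}$. Thus $\alpha\in\cC_{2p}(h)$ for some $h\ge1$.

Let $\gamma'=\s_1^{2h+1}\in B_2$, and let $\lambda$ represent $\gamma'\{\s_1^r\}$. Its closure is an iterated torus knot. By Lemma~\ref{lem:satellite}(c) we have $\lambda\{\delta_p^{\,q}\}=\gamma'\{\alpha\}$, which is quasipositive by Proposition~\ref{prop:absorb}.
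\end{proof}

\begin{lemma}
\label{lem:sum}
Let $\kappa\in B_s$ and $\lambda\in B_t$ close to knots. If $\kappa\{\delta_p^{\,q_1}\}$ and $\lambda\{\delta_p^{\,q_2}\}$ are quasipositive, then so is $(\kappa\,\#\,\lambda)\{\delta_p^{\,q_1+q_2}\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:satellite}(a), the braids
\[
\kappa'=\kappa^{(p)}\bigl(\delta_p^{\,q_1-p\,e(\kappa)}\otimes1\bigr),\qquad
\lambda'=\lambda^{(p)}\bigl(\delta_p^{\,q_2-p\,e(\lambda)}\otimes1\bigr)
\]
are quasipositive. Hence so is $(\kappa'\otimes1_{p(t-1)})(1_{p(s-1)}\otimes\lambda')$. This braid is $(\kappa\,\#\,\lambda)^{(p)}$ with two powers of $\delta_p$ inserted, and their exponents add up to $q_1+q_2-p\,e(\kappa\,\#\,\lambda)$. By Lemma~\ref{lem:satellite}(a) it represents the class in the statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pattern}]
Let $\kappa$ and $K$ be as in Section~\ref{sec:commutators}, with $d=1$. By \eqref{eq:kappa}, $\kappa\{\delta_p^{55p}\}$ is quasipositive. For large $k$ the braid $\Delta_p^{2k}\beta$ is positive, so $\delta_p^{\,q}\le\beta$ for $q=-pk$. By Lemma~\ref{lem:negative}, choose $\lambda$ such that $\lambda\{\delta_p^{\,q-55p}\}$ is quasipositive.

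Let $K'$ be the closure of $\kappa\,\#\,\lambda$. By Lemmas~\ref{lem:sum} and~\ref{lem:satellite}(b), the class $(\kappa\,\#\,\lambda)\{\beta\}$ is quasipositive, so $\beta(K')$ is a quasipositive link. But $K'$ has the non-quasipositive knot $K$ as a connected summand. By Theorem~\ref{thm:orevkov}, $K'$ is not quasipositive.
\end{proof}

\begin{rem}
Corollary~\ref{cor:pattern} makes no assertion about concordance: we do not know whether $K'$ is concordant to a quasipositive knot. Nor do our results characterize the knots which have a quasipositive cable. They show that this class is strictly larger than the class of quasipositive knots, for each cabling operation separately.
\end{rem}

\end{document}
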